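# Two matchings suffice: the popular dimension of marriage and assignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set of matchings is a popular winning set if no matching defeats it in a vote in which each agent judges the set by its favourite member. For the marriage problem with weighted agents or with ties, the smallest size that always suffices was known to be 2 or 3. We prove that it is 2. The same holds when only perfect, maximum or maximum-value matchings are admitted, and under strongly base orderable matroid constraints. More generally, some $k$ matchings beat every challenger by a ratio of at least $k-1$ to $1$, and this ratio is optimal. We also prove that every finite election with ties has a popular winning set of size at most 5. The previous general bound was logarithmic in the number of candidates.

## 1. Introduction

An *election* has a finite nonempty set of candidates and a finite set $V$ of voters. Voter $v$ has a weight $w_v\ge 0$ and a weak order $\succeq_v$ on the candidates. For a nonempty set $S$ of candidates and a candidate $N$, define:

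- $\varphi(N,S)$, the total weight of voters who strictly prefer $N$ to every member of $S$;
- $\varphi(S,N)$, the total weight of voters who strictly prefer some member of $S$ to $N$.

The remaining voters abstain. The set $S$ is a *popular winning set* if $\varphi(S,N)\ge\varphi(N,S)$ for every $N$. The *popular dimension* of a class of elections is the least $k$ such that every election in the class has a popular winning set of size at most $k$ [4]. It is called the weak Condorcet dimension in [13].

In the *marriage problem*, the voters are the vertices of a bipartite graph and the candidates are its matchings. Each vertex ranks its incident edges, and ranks being unmatched last. In *house allocation*, only one side votes. The *assignment problem* is house allocation with only perfect matchings as candidates. The *roommates problem* is the marriage problem on an arbitrary graph.

### Previous results

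With equal weights and strict preferences, the marriage problem has popular dimension 1, because stable matchings are popular [11].

Connor, Langevin, Ndiaye, Totschnig, Vasishta and Vetta [4] proved that house allocation has dimension 2, as does the roommates problem with equal weights and strict preferences. For the marriage and roommates problems with weights, ties or both, they proved that the dimension is 2 or 3, and left the value open.

Kavitha, Matuschke and Schmidt-Kraepelin [13] independently proved the bound 2 for unweighted house allocation, also under a matroid constraint, and for arborescences. They left open the maximum-cardinality version of their model, which includes the assignment problem.

For arbitrary elections with *strict* rankings of the candidates, six candidates suffice by Charikar, Lassota, Ramakrishnan, Vetta and Wang [2], and five suffice by Song, Nguyen and Lin [15]. As both [4] and [13] point out, these results do not bound the popular dimension when voters can abstain. The known bound there is logarithmic in the number of candidates ([9]; see [4]).

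### New results

For integers $k,d\ge2$, put
$$\rho=\rho(k,d)=\frac{k-1}{1-k^{1-d}}>k-1 .$$

**Theorem 1.** Let $G$ be a bipartite graph with real edge values $c$. Let each vertex have a nonnegative weight and a weak order, with at most $d$ indifference classes, on its incident edges and the option of being unmatched. Let the candidates be the matchings of maximum $c$-value. For every $k\ge 2$ there is a set $S$ of at most $k$ candidates such that
$$\varphi(S,N)\ \ge\ \rho\,\varphi(N,S)\qquad\text{for every candidate }N. \tag{1}$$

Taking $c=0$ admits all matchings. Taking $c=1$ admits the maximum matchings. The case $k=2$, with a matching lower bound, gives the following.

**Corollary 2.** The marriage problem has popular dimension exactly 2 in each of the three cases left open in [4]: with weights, with ties, and with both. The assignment problem also has popular dimension exactly 2.

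No constant larger than $k-1$ can replace $\rho$ in (1) for all instances (Section 4). Theorem 1 follows from a result on two matroids, Theorem 4 below. That result also settles the maximum-cardinality model of [13] for weak orders and strongly base orderable matroids.

Our last main result needs no structure on the candidates.

**Theorem 3.** Let $k\ge2$, $0<\theta<1$ and $\alpha=1-\theta+\theta^k$. Every election has a set $S$ of at most $k$ candidates such that
$$\varphi(N,S)\le\alpha\bigl(\varphi(N,S)+\varphi(S,N)\bigr)\qquad\text{for every candidate }N.$$
In particular, every election has a popular winning set of size at most 5.

For the last claim, take $k=5$ and $\theta=2/3$, so that $\alpha=113/243<1/2$. The constant $\alpha$ is that of [15]. What is new is that it bounds the challenger's share of the *votes cast*. Breaking ties and applying [15] bounds only its share of the whole electorate.

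Our proofs use fixed points and do not give polynomial-time algorithms. We do not decide between 2 and 3 for the roommates problem.

### The method

Csáji, Király, Takazawa and Yokoi [5] find a popular maximum-value common independent set of two matroids. They first use duality to restrict the matroids to the optimal solutions. Then, extending an idea of Kavitha [12], they give the elements *levels*. One side prefers high levels and the other prefers low levels. In a stable outcome the levels cancel between the two sides, and this certifies popularity. The argument needs equal weights and strict preferences.

We keep the first step. Our levels resemble theirs but are real numbers, and we give each voter $k$ slots. In $k-1$ slots the voter takes an element of highest level. In the last slot it may give up some level to get an element it likes better. This is enough to certify (1) for arbitrary weights and ties. We find the levels by a fixed-point argument followed by polymatroid integrality, a scheme familiar from markets with indivisible goods [6].

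## 2. The matroid theorem and the tools

A *market* consists of two matroids $M_1,M_2$ on a finite set $E$ that have a common base, a value vector $c\in\mathbb R^E$, and disjoint sets $V_1,V_2$ of voters. Put $V=V_1\cup V_2$. For $i=1,2$ we require
$$M_i=R_i\oplus\bigoplus_{v\in V_i}U(E_v).$$
Here $U(E_v)$ is the rank-one uniform matroid on a nonempty set $E_v$, and $R_i$ is an arbitrary matroid on the remaining elements, of which there may be none.

Each base $B$ of $M_i$ thus contains exactly one element $B(v)$ of $E_v$ for each $v\in V_i$. Voter $v$ has a weight $w_v\ge0$ and a weak order on $E_v$ with at most $d$ classes. A common base is *optimal* if it has the maximum value, denoted $\mathrm{opt}$.

A *$k$-fold base* is a vector $z\in\mathbb Z^E$ that is a sum of $k$ incidence vectors of bases of $M_1$, and also a sum of $k$ incidence vectors of bases of $M_2$. It is *optimal* if $c\cdot z=k\cdot\mathrm{opt}$.

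Let $b_v(z)$ be a favourite element of $v$ in $\{e\in E_v:z(e)>0\}$. For a common base $N$, define $\varphi(N,z)$ and $\varphi(z,N)$ by letting each voter compare $N(v)$ with $b_v(z)$. If $z$ is a sum of common bases, these numbers agree with those defined earlier for the set of these bases.

**Theorem 4.** For every $k\ge2$, every market has an optimal $k$-fold base $z$ such that $\varphi(z,N)\ge\rho\,\varphi(N,z)$ for every optimal common base $N$.

We use the following standard facts. See [14] for (F1)–(F4).

- **(F1)** For any real vector, the maximum-value bases of a matroid are the bases of a matroid.
- **(F2)** (Weight splitting [10].) One can write $c=c_1+c_2$ so that $\mathrm{opt}=\max c_1(B_1)+\max c_2(B_2)$, where $B_i$ ranges over the bases of $M_i$.
- **(F3)** A Minkowski sum of matroid base polytopes is the base polytope of an integer polymatroid. Each of its integer points is a sum of incidence vectors of bases, one from each summand.
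- **(F4)** (Edmonds [8].) If the base polytopes of two integer polymatroids intersect, they share an integer point.
- **(F5)** (Kakutani.) A correspondence from a nonempty compact convex subset of $\mathbb R^n$ to itself has a fixed point if its graph is closed and its values are nonempty and convex.

## 3. Proof of Theorem 4

### 3.1 Restricting to the optimal solutions

Take $c_1,c_2$ from (F2). By (F1), the $c_i$-maximum bases of $M_i$ are the bases of a matroid $M_i'$. By (F2), the common bases of $M_1'$ and $M_2'$ are exactly the optimal common bases. Also, every $k$-fold base of $(M_1',M_2')$ is an optimal $k$-fold base of $(M_1,M_2)$.

The new pair is again a market. For $v\in V_i$, the set $E_v$ shrinks to its $c_i$-maximum elements. Its other elements become loops of $M_i'$, which we include in the summand that has no voters.

We may therefore assume $c=0$.

### 3.2 One voter

For $e,p\in E_v$, define
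$$g_v(e,p)=\begin{cases}\rho& e\succ_v p,\\ 0& e\sim_v p,\\ -1& e\prec_v p.\end{cases}$$
Our goal is a $k$-fold base $z$ such that $\sum_{v\in V} w_v\,g_v(N(v),b_v(z))\le0$ for every common base $N$.

For a vector $\pi\in\mathbb R^E$ of levels, put $L_v(\pi)=\max_{e\in E_v}\pi(e)$. Call $p\in E_v$ *safe for $v$ at $\pi$* if
$$\pi(e)+w_v\,g_v(e,p)\ \le\ \frac{\pi(p)+(k-1)L_v(\pi)}{k}\qquad\text{for all }e\in E_v. \tag{2}$$
The right side is the average level of $k$ slots, one holding $p$ and the others holding elements of highest level.

**Lemma 5.** Every voter has a safe element at every $\pi$.

*Proof.* Write $w=w_v$ and $L=L_v(\pi)$. For $j=1,\dots,d$, put
$$\gamma_j=kw\,\frac{1-k^{j-d}}{1-k^{1-d}}.$$
Then
$$kw=\gamma_1\ge\dots\ge\gamma_d=0,\qquad \gamma_{j-1}=\rho w+\gamma_j/k\quad(2\le j\le d).$$

Let $m_j$ be the maximum of $\pi$ over the voter's best $j$ classes, or over all of $E_v$ if there are fewer than $j$ classes. Let $j$ be the least index with $m_j\ge L-\gamma_j$. It exists because $m_d=L$. If $j\ge2$, then
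$$m_{j-1}<L-\gamma_{j-1}\le L-\gamma_j\le m_j .$$
So, whether or not $j=1$, the maximum $m_j$ is attained by an element $p$ of the $j$-th class.

Let $y$ be the right side of (2) for this $p$. Then
$$y\ge\pi(p)\qquad\text{and}\qquad y\ge L-\gamma_j/k\ge L-w.$$
We check (2) for each $e\in E_v$.

- If $e\succ_v p$, then $j\ge2$ and $\pi(e)+\rho w<L-\gamma_{j-1}+\rho w=L-\gamma_j/k\le y$.
- If $e\sim_v p$, then $\pi(e)\le m_j=\pi(p)\le y$.
- If $e\prec_v p$, then $\pi(e)-w\le L-w\le y$. ∎

### 3.3 One side

A *demand of side $i$ at $\pi$* is a vector obtained by adding the incidence vectors of the following objects, with repetitions allowed:

- for each $v\in V_i$, one element that is safe for $v$ at $\pi$;
- for each $v\in V_i$, $k-1$ elements of $E_v$ of level $L_v(\pi)$;
- $k$ bases of $R_i$ of maximum $\pi$-value.

Let $Z_i(\pi)$ be the set of demands, and let $D_i(\pi)$ be its convex hull. These sets are nonempty by Lemma 5. Every demand is a sum of $k$ incidence vectors of bases of $M_i$. In particular, $D_i(\pi)\subseteq[0,k]^E$.

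**Lemma 6.** For every $z\in Z_i(\pi)$ and every base $N$ of $M_i$,
$$\pi(N)+\sum_{v\in V_i}w_v\,g_v\bigl(N(v),b_v(z)\bigr)\ \le\ \frac{\pi\cdot z}{k}. \tag{3}$$

*Proof.* Let $p_v$ be the safe element chosen for $v$. Since $b_v(z)\succeq_v p_v$, we have $g_v(N(v),b_v(z))\le g_v(N(v),p_v)$. Sum (2) over $v\in V_i$, with $e=N(v)$ and $p=p_v$.

The rest of $N$ is a base of $R_i$, so its $\pi$-value is at most the average $\pi$-value of the $k$ chosen bases of $R_i$. Adding this inequality gives (3). ∎

**Lemma 7.**

(a) $D_i(\pi)$ is the base polytope of an integer polymatroid, and its set of integer points is $Z_i(\pi)$.

(b) Every $\pi$ has a neighbourhood in which all $\pi'$ satisfy $D_i(\pi')\subseteq D_i(\pi)$.

*Proof.* (a) Choosing one element from a nonempty set is choosing a base of a rank-one matroid. Choosing a $\pi$-maximum base of $R_i$ is choosing a base of a matroid, by (F1). Extend all these matroids to $E$ by loops. The choices are made separately, so $D_i(\pi)$ is the Minkowski sum of their base polytopes. Apply (F3).

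(b) There are finitely many ways to choose the elements and bases. Each way is permitted on a closed set of vectors $\pi$, because all the conditions, including (2), are weak inequalities between continuous functions of $\pi$. A choice that is not permitted at $\pi$ is therefore not permitted near $\pi$. ∎

### 3.4 Levels at which the two sides agree

**Lemma 8.** There is $\pi\in\mathbb R^E$ with $Z_1(\pi)\cap Z_2(-\pi)\ne\emptyset$.

*Proof.* By Lemma 7(a) and (F4), it suffices to find $\pi$ with $D_1(\pi)\cap D_2(-\pi)\neq\emptyset$.

Only finitely many polytopes have all their vertices in $\{0,\dots,k\}^E$. Hence there is $\delta>0$ such that any two disjoint ones are at Euclidean distance at least $\delta$. Put $W_i=\sum_{v\in V_i}w_v$, and choose $K>k(W_1+W_2)/\delta^2$.

On the cube $[-k,k]^E$, consider the correspondence
$$\zeta\ \longmapsto\ \{x_1-x_2:\ x_1\in D_1(-K\zeta),\ x_2\in D_2(K\zeta)\}.$$
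Its values are nonempty compact convex subsets of the cube. Its graph is closed by Lemma 7(b). By (F5) it has a fixed point $\zeta$. Put $\pi=-K\zeta$. Then $\zeta=x_1-x_2$ for some $x_1\in D_1(\pi)$ and $x_2\in D_2(-\pi)$.

Fix a common base $N_0$. Using (3) and $g_v\ge-1$, and taking convex combinations, we get
$$\pi\cdot x_1\ge k\bigl(\pi(N_0)-W_1\bigr),\qquad -\pi\cdot x_2\ge k\bigl(-\pi(N_0)-W_2\bigr).$$
Adding these gives
$$-K\|\zeta\|^2=\pi\cdot\zeta\ge-k(W_1+W_2).$$
Thus $\|x_1-x_2\|<\delta$. By the choice of $\delta$, the polytopes $D_1(\pi)$ and $D_2(-\pi)$ intersect. ∎

### 3.5 Conclusion

Take $z\in Z_1(\pi)\cap Z_2(-\pi)$. It is a $k$-fold base. Let $N$ be any common base. Add (3) for side 1 at $\pi$ to (3) for side 2 at $-\pi$. The levels cancel, leaving
$$\rho\,\varphi(N,z)-\varphi(z,N)=\sum_{v\in V}w_v\,g_v\bigl(N(v),b_v(z)\bigr)\le0 .$$
This proves Theorem 4. ∎

## 4. Consequences for matchings

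### Proof of Theorem 1

Form $G^+$ from $G$ and a disjoint copy $G'$ by joining each vertex $v$ to its copy $v'$. If $G$ has sides $A$ and $B$, then $G^+$ is bipartite with sides $A\cup B'$ and $B\cup A'$.

Vertex $v$ treats the edge $vv'$ as being unmatched. The copies have weight zero and are indifferent among their edges. All edges outside $G$ have value zero.

Every perfect matching of $G^+$ restricts to a matching of $G$. Conversely, every matching of $G$ extends to a perfect matching of $G^+$: add its copy, and add $vv'$ for each uncovered vertex $v$. Both operations preserve values and votes.

The perfect matchings of $G^+$ are the common bases of the two partition matroids defined by its sides. These matroids form a market. Let $z$ be given by Theorem 4.

The multigraph with edge multiplicities $z$ is bipartite and $k$-regular. By Kőnig's edge-colouring theorem, it splits into $k$ perfect matchings. Their values are at most $\mathrm{opt}$ and sum to $k\cdot\mathrm{opt}$, so each is optimal. Their restrictions to $G$ form the required set $S$. ∎

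### Tightness, and proof of Corollary 2

We use the familiar example of identical preferences. Let $k,m\ge1$ and $n=km+1$. Take $K_{n,n}$, with $n$ agents of weight 1 who all rank the $n$ houses $h_1\succ\dots\succ h_n$. The houses have weight zero.

Let $S$ be any set of at most $k$ matchings. Sort the agents by their best house in $S$, best first. At most $kj$ agents receive one of $h_1,\dots,h_j$ in some member of $S$. So, for $j\le m$, the agent in position $kj+1$ strictly prefers $h_j$ to everything it receives in $S$.

Give $h_j$ to this agent for $j=1,\dots,m$, and extend to a perfect matching $N$. Then
$$\varphi(N,S)\ge m,\qquad \varphi(S,N)\le n-m=(k-1)m+1 .$$
Letting $m\to\infty$ shows that no ratio larger than $k-1$ holds for all instances.

Now take $k=1$ and $m=2$. Every single matching is defeated by a perfect matching. This gives the lower bound 2 for the assignment problem. It also gives the lower bound for weighted marriage with strict preferences, since the houses may rank the agents arbitrarily.

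For unweighted marriage with ties, give the houses weight 1 and make them indifferent among the agents. A non-perfect matching loses to any perfect extension of it. A perfect matching loses to $N$ as above, since the houses abstain.

Theorem 1 with $k=2$ gives the upper bounds. This proves Corollary 2. ∎

### Winning strictly

The paper [13] also studies sets that beat their challengers strictly. Because $\rho(2,d)>1$, we obtain this as well, with one unavoidable exception.

**Corollary 9.** In the setting of Theorem 1, some set $S$ of at most two candidates has the following property. For every candidate $N$, either $\varphi(S,N)>\varphi(N,S)$, or $N$ is a favourite candidate of every voter of positive weight.

*Proof.* Ignore the voters of weight zero. Among the sets of at most two candidates that satisfy (1) for $k=2$, choose a Pareto-maximal one, $S$.

Suppose $\varphi(S,N)\le\varphi(N,S)$. Since $\rho>1$, both numbers are zero. So every voter is indifferent between $N$ and its favourite member of $S$.

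If some voter strictly preferred a candidate $N'$ to $N$, then $\{N,N'\}$ would be at least as good as $S$ for every voter and better for one. It would then also satisfy (1), contradicting the choice of $S$. ∎

### Matroid constraints

A matroid is *strongly base orderable* if for any bases $B,B'$ there is a bijection $f:B\to B'$ such that $(B\setminus X)\cup f(X)$ is a base for every $X\subseteq B$. The class contains all partition, laminar and transversal matroids. It is closed under deletion, parallel extension, direct sum and truncation (see [1]).

Davies and McDiarmid [7] proved the following for two strongly base orderable matroids on one ground set. If the ground set splits into $k$ independent sets in each matroid, then it splits into $k$ common independent sets.

**Corollary 10.** If both matroids of a market are strongly base orderable, then some set of at most $k$ optimal common bases satisfies (1) against every optimal common base.

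*Proof.* Take $z$ from Theorem 4. In both matroids, replace each element $e$ by $z(e)$ parallel copies. The new ground set splits into $k$ bases in each matroid, and hence into $k$ common independent sets. By counting elements, these sets are common bases. By summing values, each is optimal. ∎

In the model of [13], a set $A$ of agents is matched to objects, and the matched objects must be independent in a given matroid. To obtain a market, add a last-choice dummy element for each agent. Let $M_1$ be the partition matroid of the agents. Let a set be independent in $M_2$ if it has at most $|A|$ elements and its real edges go to distinct objects that form an independent set. Give real edges value 1 and dummies value 0.

The optimal common bases then correspond to the feasible matchings of maximum cardinality. If the matroid on the objects is strongly base orderable, so is $M_2$. Hence this class has popular dimension exactly 2, even with weighted agents and ties. For an arbitrary matroid, Theorem 3 gives the bound 5.

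## 5. Proof of Theorem 3

As in [15] and its exposition [3], we find a lottery by a fixed-point argument and sample $S$ from it. The new ingredient is the treatment of the indifference class that straddles a voter's threshold.

Let $X$ be the set of candidates. Define $h_v(N,S)$ to be $1-\alpha$ if $v$ votes for $N$, to be $-\alpha$ if $v$ votes for $S$, and to be $0$ if $v$ abstains. We need a set $S$ with $\sum_v w_vh_v(N,S)\le0$ for every $N$.

For $u\in[0,1]^X$, put
$$Y_v(u,S)=\max_{N\in X}\bigl(h_v(N,S)-u(N)\bigr).$$
For a probability distribution $x$ on $X$, let $\mathbb E_x$ denote expectation when $S$ is the set formed by $k$ independent samples from $x$. Define
$$Q_v(x)=\{u\in[0,1]^X:\ u\cdot x+\mathbb E_x\,Y_v(u,S)\le0\}.$$
The function in this definition is continuous in $(u,x)$ and convex in $u$. So $Q_v$ has a closed graph and convex values.

**Lemma 11.** $Q_v(x)$ is nonempty.

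*Proof.* Choose an indifference class $C$ of $v$ such that $r\le\theta\le t$, where $r$ is the $x$-mass strictly below $C$ and $t=r+x(C)$. Put $s=\theta^k$, and note that $s\le\alpha<1$. Let $u$ equal $1$ above $C$, equal $s$ on $C$, and equal $0$ below $C$. Then
$$u\cdot x=1-t+s(t-r).$$

There are three cases for the voter's favourite member of $S$.

- It is above $C$, with probability $1-t^k$. Every candidate at least as good has $u=1$, and every worse candidate has $h_v=-\alpha$. So $Y_v\le-\alpha$.
- It is in $C$, with probability $t^k-r^k$. Then $h_v-u$ equals $-s$ on $C$ and $-\alpha$ elsewhere. So $Y_v\le-s$.
- It is below $C$, with probability $r^k$. Then $Y_v\le1-\alpha$.

Using $1-\alpha=\theta-s$ and $\alpha-s=1-\theta$, we obtain
$$u\cdot x+\mathbb E_xY_v\ \le\ \bigl[\theta-s-(1-s)t+(1-\theta)t^k\bigr]+\bigl[\theta r^k-sr\bigr].$$
The first bracket is convex in $t$ and vanishes at $t=\theta$ and $t=1$. It is therefore nonpositive on $[\theta,1]$. The second bracket equals $\theta r(r^{k-1}-\theta^{k-1})$, which is nonpositive because $r\le\theta$. Thus $u\in Q_v(x)$. ∎

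Now consider the correspondence that sends $(x,(u_v)_{v\in V})$ to the set of all $(x',(u'_v)_{v\in V})$ such that:

- $x'$ is a distribution maximizing $\sum_v w_v\,u_v\cdot x'$;
- $u'_v\in Q_v(x)$ for every $v$.

It satisfies the hypotheses of (F5). At a fixed point,
$$\mathbb E_x\sum_v w_v\bigl(u_v\cdot x+Y_v(u_v,S)\bigr)\le0 .$$
So some set $S$ of at most $k$ candidates makes the sum nonpositive. For this $S$ and every candidate $N$,
$$\sum_v w_vh_v(N,S)\le\sum_v w_v\bigl(u_v(N)+Y_v(u_v,S)\bigr)\le\sum_v w_v\bigl(u_v\cdot x+Y_v(u_v,S)\bigr)\le0 .$$
The first inequality is the definition of $Y_v$. The second holds because $x$ is a maximizer. ∎

## 6. Open questions

The roommates problem with weights or ties still has dimension 2 or 3. Our proof uses bipartiteness twice: for the integer point in Lemma 8, and for splitting it into matchings. For common bases of arbitrary matroids, the dimension now lies between 2 and 5. Finally, we do not know whether a popular winning pair for the marriage problem can be found in polynomial time.
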